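\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{defi}{Definition}

\begin{document}

\title{Uniqueness of KMS states for disordered quantum spin chains with square-summable surface energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study equilibrium states of quantum spin chains with random long-range interactions. The theorem of Araki and Kishimoto excludes a phase transition when the interaction across a cut is bounded. We prove that, for centered disorder with a small fractional moment of the range, it is enough that the \emph{squared} norms of the terms across a cut be summable in mean. The terms may be non-commuting and may involve any number of spins. An example shows that a logarithmic divergence cannot be allowed. In particular, the quantum Heisenberg and transverse-field spin glass chains with Gaussian couplings of size $|i-j|^{-\alpha}$ have, for every $\alpha>1$, almost surely a unique KMS state at all temperatures. Finally, we show that this state satisfies an area law and is mixing in the sense of mutual information.
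\end{abstract}

\section{Introduction}

Let $q\geq2$ and let $\A$ be the $C^*$-algebra $\bigotimes_{i\in\Z}M_q(\mathbb{C})$. For $\Lambda\subset\Z$, we denote by $\A_\Lambda$ the subalgebra of observables supported in $\Lambda$, and by $\omega_\Lambda$ the restriction of a state $\omega$ to $\A_\Lambda$. When $\Lambda$ is finite, we identify states with density matrices and write $S(\varphi\|\omega)=\Tr\varphi(\log\varphi-\log\omega)$ for the relative entropy. When $\Lambda$ is infinite, the relative entropy is the increasing limit of its values on finite subsets \citep[Chapter 5]{OP}. The letters $I$ and $J$ always denote finite intervals, and $\Lambda_n=[-n,n]\cap\Z$.

An \emph{interaction} $\Theta$ assigns a self-adjoint element $\Theta(X)\in\A_X$ to each finite nonempty $X\subset\Z$, in such a way that $\sum_{X\ni i}\|\Theta(X)\|<\infty$ for each $i$. We put $\diam X=\max X-\min X$. The Hamiltonian of a finite set $\Lambda$, its Gibbs state at inverse temperature $\beta>0$, and its \emph{surface energy} are
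\[
H_\Lambda=\sum_{X\subset\Lambda}\Theta(X),\qquad
\rho_\Lambda=\frac{e^{-\beta H_\Lambda}}{\Tr e^{-\beta H_\Lambda}},\qquad
W_\Lambda=\sum_{X\cap\Lambda\neq\emptyset,\;X\not\subset\Lambda}\Theta(X).
\]
A \emph{dynamics} of $\Theta$ is a strongly continuous group $(\tau_t)_{t\in\mathbb{R}}$ of automorphisms of $\A$ whose generator is given by $A\mapsto \mathrm{i}\sum_X[\Theta(X),A]$ on finitely supported observables. The equilibrium states are the \emph{$\beta$-KMS states}, that is, the states such that $\omega(A\tau_{\mathrm{i}\beta}(B))=\omega(BA)$ for all $A$ and all entire analytic $B$. There is a \emph{phase transition} if a dynamics has more than one of them.

\citet{Araki75} and \citet{Kishimoto} proved that there is no phase transition when $\sup_I\|W_I\|<\infty$. For pair couplings of size $|i-j|^{-\alpha}$ this covers $\alpha>2$. The recent results on clustering and analyticity at all temperatures concern the same range \citep{KK,SA}. For $1<\alpha<2$, ferromagnetic couplings do produce a phase transition \citep{Dyson}.

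Our aim is to determine how much of this condition is needed when the couplings are random and centered. We work with the following class of models.

\begin{defi}
A \emph{disordered chain} is a random interaction $\Theta=\Psi+\Phi$, defined on a complete probability space, with the following properties.
\begin{itemize}
\item The part $\Psi$ has finite mean surface energy:
\[
b:=\sup_{x\in\Z}\;\E\sum_{\min X\leq x<\max X}\|\Psi(X)\|<\infty .
\]
\item The part $\Phi$ has no one-site terms, satisfies $u:=\sup_i\E\sum_{X\ni i}\|\Phi(X)\|<\infty$, and is centered: for every $X$,
\begin{equation}\label{eq:centered}
\E\big[\Phi(X)\mid\Psi,\ (\Phi(Y))_{Y\neq X}\big]=0.
\end{equation}
\end{itemize}
\end{defi}

Condition \eqref{eq:centered} holds for independent terms of mean zero that are independent of $\Psi$. It also holds for arbitrary random terms multiplied by independent fair signs. The one-site terms of $\Psi$ are unrestricted, and stationarity is not assumed.

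For Ising spins with centered couplings of size $|i-j|^{-\alpha}$, \citet{KAS} predicted that there is no ordered phase when $\alpha>1$. \citet{Khanin} proved uniqueness of the Gibbs measure for $\alpha>3/2$; see also \citet{COT}. The value $3/2$ is also the limit of arguments that bound $\|W_I\|$, because the interaction between two adjacent blocks of length $n$ typically has norm at least of order $n^{3/2-\alpha}$. For classical spins, the range $1<\alpha\leq3/2$ was reached by averaging over the couplings. We mention the results of \citet{EH85} on the absence of symmetry breaking, those of \citet{COE} on boundary conditions chosen independently of the disorder, and the uniqueness argument of \citet[Appendix B]{Read} for mixed $p$-spin chains. These are the works closest to ours. For non-commuting interactions with $1<\alpha\leq3/2$, we know of no earlier uniqueness theorem at low temperature.

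We prove uniqueness for quantum chains in the whole range $\alpha>1$. There are two difficulties. A quantum chain cannot be conditioned on the spins outside an interval. Moreover, a KMS state may depend on the couplings in an arbitrary way, so they cannot be treated as independent of it; see \citet{EEL} for this issue in classical models. We deal with both by using only relative entropies, and by taking the supremum over all equilibrium states \emph{before} the expectation. The entropy of a state relative to a decoupled state is bounded by a surface energy. Conversely, that energy is bounded by the square root of the entropies of larger blocks. These two inequalities together give a bound that is uniform in the volume.

\section{Results}

The size of the disorder will be measured by the non-increasing function
\[
w(r)=\sup_{i\in\Z}\;\E\sum_{X\ni i,\ \diam X\geq r}\|\Phi(X)\|^2,\qquad r\geq1 .
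\]
Grouping the sets $X$ according to their leftmost point, we get, for every $x\in\Z$,
\begin{equation}\label{eq:cut}
\E\sum_{\min X\leq x<\max X}\|\Phi(X)\|^2\leq V:=\sum_{r\geq1}w(r).
\end{equation}

\begin{defi}
A disordered chain satisfies
\begin{itemize}
\item the \emph{square-summability condition} if $V<\infty$ and, for some $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:moment}
\sup_{i\in\Z}\;\E\sum_{X\ni i}(\diam X)^\varepsilon\|\Phi(X)\|<\infty;
\end{equation}
\item the \emph{Dini condition} if $Q:=\sum_{r\geq1}\sqrt{w(r)/r}<\infty$.
\end{itemize}
\end{defi}

The second condition asks slightly more of $w$, but does not require \eqref{eq:moment}. The main result is the following.

\begin{theo}\label{theo:unique}
Let $\Theta$ be a disordered chain satisfying the square-summability condition or the Dini condition, and let $\beta>0$. With probability one, every dynamics of $\Theta$ has at most one $\beta$-KMS state.
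\end{theo}

For example, take independent centered $p$-body terms with $\E\|\Phi(X)\|^2\leq C(\diam X)^{-2\alpha}$. Theorem \ref{theo:unique} applies for all $\alpha>p-1$, which is the whole absolutely summable range. Summing the norms across a cut would require $\alpha>p$. The passage from summability to square summability is reminiscent of the theorem of \citet{JO} for $g$-measures, although the mechanism here is different.

Theorem \ref{theo:unique} does not assert that a dynamics exists. For independent pair couplings we can give a complete statement. A \emph{pair spin glass} is an interaction whose only terms are independent random operators $h_i\in\A_{\{i\}}$ and $h_{ij}\in\A_{\{i,j\}}$ such that
\[
\|\E h_{ij}\|\leq\kappa(|i-j|),\qquad \E\|h_{ij}-\E h_{ij}\|^2\leq\sigma(|i-j|)^2,
\]
where $\sum_r r\kappa(r)<\infty$ and $\sigma$ is non-increasing and summable. A \emph{Hamiltonian with boundary condition} for $\Lambda_n$ is an operator $H_\Lambda+B$, where $\Lambda\supset\Lambda_n$ is finite and $B\in\A_{\Lambda\setminus\Lambda_n}$ is self-adjoint. Both $\Lambda$ and $B$ may depend on the disorder, and there is no bound on $\|B\|$.

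\begin{coro}\label{coro:pair}
A pair spin glass satisfies the Dini condition. For each $\beta>0$, the following statements hold with probability one, simultaneously for all sequences $(K_n)$ of Hamiltonians with boundary condition for $\Lambda_n$.
\begin{enumerate}[(i)]
\item The limit $\tau_t(A)=\lim_n e^{\mathrm{i}tK_n}Ae^{-\mathrm{i}tK_n}$ exists, does not depend on $(K_n)$, and is a dynamics of the interaction.
\item This dynamics has exactly one $\beta$-KMS state $\omega$.
\item The Gibbs states of $K_n$ converge to $\omega$ on every finitely supported observable.
\end{enumerate}
\end{coro}

We next consider correlations. The \emph{mutual information} of two disjoint sets in the state $\omega$ is
\[
\MI(\Lambda:\Lambda')=S(\omega_{\Lambda\cup\Lambda'}\|\omega_\Lambda\otimes\omega_{\Lambda'}).
\]
\citet{WVHC} bound the mutual information across a cut by $2\beta$ times the norm of the interaction across it. This gives no information for the power-law spin glasses with $\alpha<3/2$. Write $L=(-\infty,0]\cap\Z$ and $R_n=[n,\infty)\cap\Z$.

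\begin{theo}\label{theo:mixing}
Under the hypotheses of Theorem \ref{theo:unique}, there is a random variable $Z$ with $\E Z\leq 8b\beta+C\beta^2$, where $C$ does not depend on $\beta$, such that almost surely every $\beta$-KMS state satisfies
\[
\MI(L:R_1)\leq Z\qquad\text{and}\qquad\lim_{n\to\infty}\MI(L:R_n)=0 .
\]
\end{theo}

By Pinsker's inequality, it follows that $\|\omega_{L\cup R_n}-\omega_L\otimes\omega_{R_n}\|\to0$. This is the quantum form of absolute regularity. Mixing that is uniform over conditioning on distant measurements is not to be expected, since it fails even for some deterministic quantum chains with stretched exponential interactions \citep{CAP}.

In the statements above, the exceptional set of realizations depends on $\beta$. This leaves open the possibility that a typical sample has a phase transition at some sample-dependent temperature. For power-law couplings with Gaussian tails, we can rule this out.

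\begin{theo}\label{theo:all}
Consider a pair spin glass with $\sigma(r)=cr^{-\alpha}$, where $c>0$ and $\alpha>1$. Assume that $\sup_i\E\|h_i\|<\infty$ and that, for all $i\neq j$,
\begin{equation}\label{eq:subgauss}
\E\exp\big(\|h_{ij}-\E h_{ij}\|^2/\sigma(|i-j|)^2\big)\leq2 .
\end{equation}
Then there is one event of probability one on which, for all $\beta>0$, the conclusions of Corollary \ref{coro:pair} hold, $\MI(L:R_1)<\infty$, and $\MI(L:R_n)\to0$.
\end{theo}

The standard examples are the quantum Heisenberg and transverse-field spin glasses
\[
\sum_{i<j}\frac{g_{ij}}{|i-j|^\alpha}\,\mathbf{S}_i\cdot\mathbf{S}_j
\qquad\text{and}\qquad
\sum_{i<j}\frac{g_{ij}}{|i-j|^\alpha}\,S^z_iS^z_j-h\sum_iS^x_i .
\]
Here the spin is arbitrary, and the $g_{ij}$ are independent standard Gaussians or fair signs. In the Heisenberg model, the states $\rho_{\Lambda_n}$ are invariant under rotations and time reversal. Hence, for $\alpha>1$, no equilibrium state has a local magnetization or a local chirality $\omega(\mathbf{S}_i\cdot(\mathbf{S}_j\times\mathbf{S}_k))$ on three distinct sites. For comparison, simulations of the classical Heisenberg chain suggested that chiral order might survive slightly above $\alpha=1$ \citep{VK}.

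The last result shows that the summability of $w$ cannot be weakened to the borderline rate.

\begin{theo}\label{theo:sharp}
There is a stationary disordered chain with $\Psi=0$ and $w(r)\leq C/r$, which satisfies \eqref{eq:moment} for every $\varepsilon<1$, and which almost surely has a phase transition at $\beta=1$.
\end{theo}

For disordered chains satisfying \eqref{eq:moment}, the picture is therefore as follows.
\begin{itemize}
\item $\sum_r w(r)<\infty$ $\Rightarrow$ uniqueness, area law and mixing.
\item $w(r)=O(1/r)$ $\nRightarrow$ uniqueness.
\item Gaussian pair couplings with $\alpha>1$ $\Rightarrow$ uniqueness at all temperatures simultaneously, for all boundary conditions.
\end{itemize}
We do not obtain a rate of mixing, and we make no claim about $\alpha\leq1$.

\section{Proof of Theorem \ref{theo:unique}}

\subsection*{An entropy inequality for KMS states}

We use the following standard results. Items (a) and (b) are Theorem 5.3.30 and Proposition 5.3.25 of \citet{BR2}. Item (c) is Araki's perturbation theory; see \citet[Corollary 5.4.5]{BR2}, \citet{Araki77} and \citet[Theorem 5.1]{DJP}.

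\begin{theo*}
Let $\tau$ be a strongly continuous group of automorphisms of $\A$, with generator $\delta$.
\begin{enumerate}[(a)]
\item The $\beta$-KMS states form a weak-$*$ compact convex set. Its extreme points are factor states, and two distinct extreme points are disjoint.
\item If $\tau^{(n)}_t(A)\to\tau_t(A)$ for all $A$ and $t$, then every weak-$*$ limit point of $\beta$-KMS states of the groups $\tau^{(n)}$ is a $\beta$-KMS state of $\tau$.
\item Let $\omega$ be a $\beta$-KMS state and let $P\in\A$ be self-adjoint. There are a $\beta$-KMS state $\nu$ of the group generated by $\delta+\mathrm{i}[P,\cdot]$ and a real constant $c$ such that, for every state $\varphi$,
\[
S(\varphi\|\nu)=S(\varphi\|\omega)+\beta\varphi(P)+c .
\]
Both sides are infinite if $\varphi$ is not normal with respect to $\omega$.
\end{enumerate}
\end{theo*}

For a state $\omega$ and an interval $I$, define
\[
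D_I(\omega)=S(\omega\|\rho_I\otimes\omega_{I^c})=S(\omega_I\|\rho_I)+\MI(I:I^c).
\]
If $I_1,\dots,I_k$ are disjoint, the chain rule and the monotonicity of relative entropy give
\begin{equation}\label{eq:chain}
S\Big(\omega_{I_1\cup\dots\cup I_k}\Big\|\bigotimes_{j}\rho_{I_j}\Big)
=\sum_{j}S\big(\omega_{I_1\cup\dots\cup I_j}\big\|\omega_{I_1\cup\dots\cup I_{j-1}}\otimes\rho_{I_j}\big)
\leq\sum_{j}D_{I_j}(\omega).
\end{equation}

The next lemma is a quantitative form of the local thermodynamic stability of \citet{AS}.

\begin{lemma}\label{lem:kms}
Let $\omega$ be a $\beta$-KMS state of a dynamics of $\Theta$. For every interval $I$ and every state $\eta$ on $\A_I$,
\begin{equation}\label{eq:stab}
S(\eta\|\omega_I)+D_I(\omega)\leq S(\eta\|\rho_I)+\beta\big[(\eta\otimes\omega_{I^c})(W_I)-\omega(W_I)\big].
\end{equation}
\end{lemma}

\begin{proof}
Apply (c) with $P=-(H_I+W_I)$. The perturbed generator vanishes on $\A_I$, so the KMS condition gives $\nu(AB)=\nu(BA)$ for $A\in\A_I$ and $B\in\A$. Hence $\nu=\tr_I\otimes\nu_{I^c}$, where $\tr_I$ is the tracial state of $\A_I$. For any state $\varphi$, the chain rule in finite volume gives, in the limit,
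\[
S(\varphi\|\nu)=S(\varphi\|\tr_I\otimes\varphi_{I^c})+S(\varphi_{I^c}\|\nu_{I^c}).
\]
The first term on the right equals $D_I(\varphi)-\beta\varphi(H_I)$ plus a constant. Therefore, with $c'$ independent of $\varphi$,
\[
S(\varphi\|\omega)=D_I(\varphi)+\beta\varphi(W_I)+S(\varphi_{I^c}\|\nu_{I^c})+c'.
\]
For $\varphi=\omega$ the left side is zero, so all the terms are finite. Subtract this case from the case $\varphi=\eta\otimes\omega_{I^c}$, in which $D_I(\varphi)=S(\eta\|\rho_I)$. Since $S(\eta\|\omega_I)\leq S(\varphi\|\omega)$, we obtain \eqref{eq:stab}.
\end{proof}

Let $\G$ be the random set of all states $\omega$ that satisfy \eqref{eq:stab} for all $I$ and $\eta$. It contains the $\beta$-KMS states of every dynamics of $\Theta$. Put
\[
\C_I=\big\{\omega,\ \ \rho_I\otimes\omega_{I^c},\ \ \omega'_I\otimes\omega_{I^c}\ :\ \omega,\omega'\in\G\big\},
\qquad
\Delta_I=\sup_{\varphi,\varphi'\in\C_I}\big[\varphi(W_I)-\varphi'(W_I)\big],
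\]
with $\sup\emptyset=0$. Clearly $0\leq\Delta_I\leq2\|W_I\|$.

Let us check that $\Delta_I$ is a random variable. The left side of \eqref{eq:stab} is lower semicontinuous in $\eta$ and the right side is continuous, so countably many pairs $(I,\eta)$ suffice to define $\G$. Thus the condition $\omega\in\G$ is jointly measurable in the disorder and in $\omega$. The state space is compact and metrizable and the probability space is complete, so the measurable projection theorem applies.

Taking first $\eta=\rho_I$ and then $\eta=\omega'_I$ in \eqref{eq:stab}, we obtain, for all $\omega,\omega'\in\G$,
\begin{equation}\label{eq:entropy}
S(\omega_I\|\rho_I)\leq D_I(\omega)\leq\beta\Delta_I,\qquad S(\omega'_I\|\omega_I)\leq2\beta\Delta_I .
\end{equation}
Our goal is the estimate
\begin{equation}\label{eq:key}
\sup_I\E\Delta_I\leq8b+C\beta,
\end{equation}
with $C$ independent of $\beta$.

\subsection*{The free energy of centered terms}

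For a positive definite density matrix $\rho$ and a self-adjoint matrix $K$, let $F_\rho(K)=\log\Tr e^{\log\rho+K}$. This function is convex and vanishes at $0$. The Gibbs variational principle states that, for every state $\varphi$,
\begin{equation}\label{eq:gibbs}
\varphi(K)\leq S(\varphi\|\rho)+F_\rho(K).
\end{equation}
Let $\langle\cdot\rangle_K$ be the state with density proportional to $e^{\log\rho+K}$. The first derivative of $t\mapsto F_\rho(K+tB)$ is $\langle B\rangle_{K+tB}$. The second is the Duhamel variance of $B$, which is at most $\|B\|^2$. Therefore
\begin{equation}\label{eq:taylor}
|F_\rho(K+B)-F_\rho(K)|\leq\|B\|,\qquad
F_\rho(K+B)-F_\rho(K)\leq\langle B\rangle_K+\tfrac12\|B\|^2 .
\end{equation}
Estimates of the following kind go back to the work of \citet{KS} and \citet{EH83} on the thermodynamic limit of the free energy.

\begin{lemma}\label{lem:free}
Let $\X$ be a family of subsets of a finite set $\Lambda$, and put $W=\sum_{X\in\X}\Phi(X)$ and $v=\sum_{X\in\X}\E\|\Phi(X)\|^2$. Let $\rho$ be a positive definite density matrix on $\Lambda$ that is a measurable function of $\Psi$ and $(\Phi(Y))_{Y\notin\X}$. Then $\E F_\rho(\lambda W)\leq\lambda^2v/2$ for every real $\lambda$.
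\end{lemma}

\begin{proof}
Add the terms $B=\lambda\Phi(X)$ one at a time, and apply \eqref{eq:taylor} with $K$ equal to the sum of the preceding terms. The state $\langle\cdot\rangle_K$ is a function of $\Psi$ and $(\Phi(Y))_{Y\neq X}$, so $\E\langle B\rangle_K=0$ by \eqref{eq:centered}.
\end{proof}

\subsection*{A recursive inequality}

Let $e(m)=\sup_{|I|=m}\E\Delta_I$. Denote by $W_I^\Psi$ the surface energy of $\Psi$. A set that meets both $I$ and $I^c$ crosses one of the two cuts at the ends of $I$. Hence $\E\|W_I^\Psi\|\leq2b$ and
\begin{equation}\label{eq:apriori}
e(m)\leq4b+2um .
\end{equation}

Fix $I$ with $|I|=m$. Among the sets that meet both $I$ and $I^c$, let $\X_0$ consist of those with $\diam X\leq m$. For $k\geq1$, let $\X_k$ consist of those with $2^{k-1}m<\diam X\leq2^km$. Put $W^{(k)}=\sum_{X\in\X_k}\Phi(X)$. Then $W_I=W_I^\Psi+\sum_kW^{(k)}$, and the series converges in norm almost surely. By \eqref{eq:cut} and the definition of $w$,
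\begin{equation}\label{eq:vk}
\sum_{X\in\X_k}\E\|\Phi(X)\|^2\leq v_k(m):=
\begin{cases}2V,&k=0,\\ m\,w(2^{k-1}m),&k\geq1.\end{cases}
\end{equation}

Let $J_k^-$ and $J_k^+$ be the intervals of length $2^km$ immediately to the left and to the right of $I$, and put
\[
U_k=J_k^-\cup I\cup J_k^+,\qquad \rho^{(k)}=\rho_{J_k^-}\otimes\rho_I\otimes\rho_{J_k^+}.
\]
Each $X\in\X_k$ is contained in $U_k$, but not in any one of the three intervals. Thus Lemma \ref{lem:free} applies to $\X_k$ and $\rho^{(k)}$. Moreover, every $\varphi\in\C_I$ satisfies
\begin{equation}\label{eq:Tk}
S(\varphi_{U_k}\|\rho^{(k)})\leq T_k:=\beta\big(\Delta_{J_k^-}+\Delta_I+\Delta_{J_k^+}\big).
\end{equation}
For $\varphi\in\G$, this follows from \eqref{eq:chain} and \eqref{eq:entropy}. For $\varphi=\eta\otimes\omega_{I^c}$ with $\eta=\rho_I$ or $\eta=\omega'_I$, the left side equals
\[
S(\eta\|\rho_I)+S\big(\omega_{J_k^-\cup J_k^+}\big\|\rho_{J_k^-}\otimes\rho_{J_k^+}\big),
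\]
and the same two inequalities apply.

Let $\lambda_k>0$ be deterministic. Using \eqref{eq:gibbs} with $K=\pm\lambda_kW^{(k)}$, and then \eqref{eq:Tk}, we obtain
\begin{equation}\label{eq:pathwise}
\Delta_I\leq2\|W_I^\Psi\|+\sum_{k\geq0}\frac{2T_k+F_{\rho^{(k)}}(\lambda_kW^{(k)})+F_{\rho^{(k)}}(-\lambda_kW^{(k)})}{\lambda_k}.
\end{equation}
This holds for each realization, however the states in $\G$ depend on the disorder. The summands are nonnegative by convexity, so we may take expectations term by term. Write $e_k(m)=\max\{e(m),e(2^km)\}$. By Lemma \ref{lem:free}, the $k$-th summand has mean at most $6\beta e_k(m)/\lambda_k+\lambda_kv_k(m)$. Optimizing over $\lambda_k$ and using $2\sqrt6\leq5$, we arrive at
\begin{equation}\label{eq:recursion}
e(m)\leq4b+5\sum_{k\geq0}\sqrt{\beta\,v_k(m)\,e_k(m)} .
\end{equation}

\subsection*{Solution of the recursion}

The right side of \eqref{eq:recursion} involves larger scales than the left side, so induction on $m$ is not available. We use a weighted supremum instead. The function $p$ below is equal to $1$ in this section, and will be needed for Theorem \ref{theo:all}.

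\begin{lemma}\label{lem:boot}
Let $0<a\leq1$ and $A,\Gamma\geq0$. Let $p:\N\to[1,\infty)$ satisfy $p(2m)\leq2^ap(m)$, and let $e:\N\to[0,\infty)$ satisfy $\sup_me(m)/m^a<\infty$. Suppose that, for every $m$, there are numbers $c_k(m)\geq0$ such that
\[
e(m)\leq Ap(m)+\sum_{k\geq0}c_k(m)\sqrt{\max\{e(m),e(2^km)\}},\qquad
\sum_{k\geq0}2^{ka/2}c_k(m)\leq\Gamma .
\]
Then $e(n)\leq(2A+\Gamma^2)p(n)$ for every $n$.
\end{lemma}

\begin{proof}
Fix $n$ and put $g(m)=\max\{p(m),(m/n)^a\}$. The number $M=\sup_me(m)/g(m)$ is finite. Since $g(2^km)\leq2^{ka}g(m)$ and $g\geq1$, we have
\[
e(m)\leq Ag(m)+\Gamma\sqrt{Mg(m)}\leq(A+\Gamma\sqrt M)\,g(m).
\]
Hence $M\leq A+\Gamma\sqrt M\leq A+\Gamma^2/2+M/2$, so that $M\leq2A+\Gamma^2$. Finally, $g(n)=p(n)$.
\end{proof}

By \eqref{eq:recursion} and Lemma \ref{lem:boot}, the estimate \eqref{eq:key} follows once we find $a\in(0,1]$ such that
\begin{equation}\label{eq:tocheck}
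\sup_m\frac{e(m)}{m^a}<\infty\qquad\text{and}\qquad\sup_m\sum_{k\geq0}2^{ka/2}\sqrt{v_k(m)}<\infty .
\end{equation}

Assume first the square-summability condition, and take $a=1-\varepsilon$. A set that contains $i\in I$ and meets $I^c$ has diameter at least $\operatorname{dist}(i,I^c)$. By \eqref{eq:moment},
\[
e(m)\leq4b+C\sum_{r=1}^mr^{-\varepsilon}\leq C'm^{1-\varepsilon}.
\]
Since $w$ is non-increasing, $w(r)\leq V/r$. Thus $v_k(m)\leq2^{1-k}V$ for all $k\geq0$, which gives the second part of \eqref{eq:tocheck}.

Assume now the Dini condition, and take $a=1$. The first part of \eqref{eq:tocheck} follows from \eqref{eq:apriori}. Because $w(s)/s$ is non-increasing,
\[
\sqrt{rw(r)}\leq Q\qquad\text{and}\qquad\sqrt{rw(r)}\leq2\sum_{r/2<s\leq r}\sqrt{w(s)/s}.
\]
The first inequality gives $w(r)\leq Q\sqrt{w(r)/r}$, and so $V\leq Q^2$. The second, applied to $r=2^{k-1}m$, gives $\sum_{k\geq1}2^{k/2}\sqrt{v_k(m)}\leq2\sqrt2\,Q$. This proves \eqref{eq:key} in both cases.

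\subsection*{Uniqueness}

The last step is the argument of \citet{Araki75}. By \eqref{eq:key} and Fatou's lemma, almost surely
\begin{equation}\label{eq:event}
\liminf_{n\to\infty}\Delta_{\Lambda_n}<\infty .
\end{equation}
Fix such a realization and a dynamics. By \eqref{eq:entropy}, any two $\beta$-KMS states satisfy
\[
S(\omega'\|\omega)=\lim_{n\to\infty}S(\omega'_{\Lambda_n}\|\omega_{\Lambda_n})\leq2\beta\liminf_{n\to\infty}\Delta_{\Lambda_n}<\infty .
\]
Suppose that there is more than one. By (a) and the Krein--Milman theorem, we can choose $\omega$ and $\omega'$ disjoint, so that $\|\omega-\omega'\|=2$. There are then projections $P_n\in\A_{\Lambda_n}$ with $\omega'(P_n)\to1$ and $\omega(P_n)\to0$. By monotonicity of the relative entropy, $S(\omega'\|\omega)=\infty$, which is a contradiction.
\qed

\section{Proof of Corollary \ref{coro:pair}}

\subsection*{The Dini condition}

Let $\Psi$ consist of the terms $h_i$ and $\E h_{ij}$, and let $\Phi(\{i,j\})=h_{ij}-\E h_{ij}$. Then $b\leq\sum_rr\kappa(r)$, $u\leq2\sum_r\sigma(r)$ and $w(r)\leq2\sum_{s\geq r}\sigma(s)^2$. Since $\sigma$ is non-increasing,
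\[
Q\leq\sum_{k\geq0}2^{k/2}\sqrt{w(2^k)}\leq\sqrt2\sum_{k\geq0}\sum_{l\geq k}2^{(k+l)/2}\sigma(2^l)\leq C\sum_{l\geq0}2^l\sigma(2^l)<\infty .
\]

\subsection*{Proof of $(i)$}

The sums $\sum_j\|h_{ij}\|$ need not be bounded in $i$. We therefore use a Lieb--Robinson bound in terms of self-avoiding paths, in the manner of \citet{CL}, and we include its short proof.

Fix a finite set $Y$ and $A\in\A_Y$ with $\|A\|\leq1$. We take $t\geq0$; negative times are treated in the same way. For a finite set $U\supset Y$, let $\tau^U$ be the evolution generated by $H_U$, and put
\[
f_U(x,t)=\sup\big\{\|[O,\tau^U_t(A)]\|:O\in\A_{\{x\}},\ \|O\|\leq1\big\}\leq2 .
\]
If $x\notin U$ and $y\in U$, then expanding $h_{xy}$ in the matrix units of the site $x$ gives
\begin{equation}\label{eq:units}
\|[h_{xy},\tau^U_t(A)]\|\leq q^2\|h_{xy}\|f_U(y,t).
\end{equation}
Now let $x\in U\setminus Y$ and $U'=U\setminus\{x\}$. The operator $\tau^{U'}_t(A)$ commutes with $\A_{\{x\}}$. By Duhamel's formula and \eqref{eq:units},
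\[
f_U(x,t)\leq2\|\tau^U_t(A)-\tau^{U'}_t(A)\|\leq2q^2\sum_{y\in U'}\|h_{xy}\|\int_0^tf_{U'}(y,s)\,ds .
\]
To a path $\gamma=(x_0,\dots,x_l)$ of distinct sites, assign the weight
\[
a_t(\gamma)=\frac{(2q^2t)^l}{l!}\prod_{j=1}^l\|h_{x_{j-1}x_j}\| .
\]
Iterating the last inequality until $Y$ is reached, we get $f_U(x,t)\leq2\sum_\gamma a_t(\gamma)$, where the sum runs over the self-avoiding paths in $U$ from $x$ to $Y$.

Suppose that $Y\subset\Lambda_N$ and $n\geq N$. Apart from the terms $h_{xy}$ with $x\notin\Lambda_N$ and $y\in\Lambda_N$, all the terms of $K_n-H_{\Lambda_N}$ commute with $\A_{\Lambda_N}$. One more use of Duhamel's formula and \eqref{eq:units} gives
\begin{equation}\label{eq:LR}
\big\|e^{\mathrm{i}tK_n}Ae^{-\mathrm{i}tK_n}-\tau_t^{\Lambda_N}(A)\big\|\leq\sum_{\gamma\text{ from }\Lambda_N^c\text{ to }Y}a_t(\gamma),
\end{equation}
where the paths are again self-avoiding.

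The factors in $a_t(\gamma)$ are independent. Hence the sum of $a_t(\gamma)$ over all self-avoiding paths ending in $Y$ has mean at most $|Y|\exp(2q^2t\sup_i\sum_j\E\|h_{ij}\|)$. Almost surely, this sum is finite for all $t$ and $Y$. The right side of \eqref{eq:LR} then tends to $0$ as $N\to\infty$, uniformly for bounded $t$. It follows that the limit in $(i)$ exists, does not depend on $(K_n)$, and extends to a strongly continuous group of automorphisms. Passing to the limit in
\[
\tau^{\Lambda_n}_t(A)=A+\int_0^t\tau_s^{\Lambda_n}\big(\mathrm{i}[H_{\Lambda_n},A]\big)\,ds
\]
identifies its generator on finitely supported observables.

\subsection*{Proof of $(ii)$ and $(iii)$}

Extend the Gibbs state of $K_n$ to $\A$ by the tracial state. It is a $\beta$-KMS state of the evolution generated by $K_n$. By $(i)$ and (b), every limit point of these states is a $\beta$-KMS state of $\tau$. Limit points exist by compactness, and by Theorem \ref{theo:unique} there is at most one $\beta$-KMS state.
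\qed

\section{Proof of Theorems \ref{theo:mixing} and \ref{theo:all}}

\subsection*{Proof of Theorem \ref{theo:mixing}}

Put $Z=\beta\liminf_n\Delta_{[1,n]}$. The bound on $\E Z$ follows from \eqref{eq:key} and Fatou's lemma. Fix a realization for which $Z<\infty$ and \eqref{eq:event} holds, and let $\omega$ be a $\beta$-KMS state. By monotonicity and \eqref{eq:entropy},
\[
\MI(L:[1,n])\leq D_{[1,n]}(\omega)\leq\beta\Delta_{[1,n]} .
\]
Letting $n\to\infty$, we obtain $\MI(L:R_1)\leq Z$.

Let $L_k=[-k,0]\cap\Z$. For $N\geq\max\{k,n\}$, strong subadditivity gives
\[
\MI(L_N:[n,N])-\MI(L_k:[n,N])\leq\MI(L_N:[1,N])-\MI(L_k:[1,N]).
\]
All four terms are bounded by $Z$. Letting $N\to\infty$,
\begin{equation}\label{eq:ssa}
\MI(L:R_n)\leq\MI(L_k:R_n)+\big[\MI(L:R_1)-\MI(L_k:R_1)\big].
\end{equation}
The bracket does not depend on $n$ and tends to $0$ as $k\to\infty$. So it suffices to show that $\MI(L_k:R_n)\to0$ for each fixed $k$.

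Since $\omega$ is the only $\beta$-KMS state of its dynamics, it is a factor state. By \citet[Theorem 2.6.10]{BR1}, a factor state of $\A$ satisfies, for every $A\in\A$,
\[
\lim_{n\to\infty}\ \sup_{B\in\A_{R_n},\,\|B\|\leq1}|\omega(AB)-\omega(A)\omega(B)|=0 .
\]
Applying this to the matrix units of $\A_{L_k}$, we see that $\theta_n:=\|\omega_{L_k\cup R_n}-\omega_{L_k}\otimes\omega_{R_n}\|$ tends to $0$.

The inequality of \citet{AF} concerns two bipartite states at trace-norm distance $\theta<1$. It says that the conditional entropies of the first factor given the second differ by at most $4\theta\log d+2\mathsf{h}(\theta)$, where $d$ is the dimension of the first factor and $\mathsf{h}$ is the binary entropy. For the states $\omega_{L_k\cup[n,N]}$ and $\omega_{L_k}\otimes\omega_{[n,N]}$, this difference is $\MI(L_k:[n,N])$. The bound does not depend on $N$. Thus, as soon as $\theta_n\leq1/2$,
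\[
\MI(L_k:R_n)\leq4\theta_n(k+1)\log q+2\mathsf{h}(\theta_n),
\]
and the right side tends to $0$.
\qed

\subsection*{Proof of Theorem \ref{theo:all}}

Fix $\bar\beta>0$, and let $\bar\Delta_I$ be the supremum of $\Delta_I$ over $\beta\in(0,\bar\beta]$. It is measurable for the same reason as $\Delta_I$. We will prove that
\begin{equation}\label{eq:keybar}
\sup_I\E\bar\Delta_I<\infty .
\end{equation}
This is enough. Indeed, almost surely $\liminf_n\bar\Delta_{\Lambda_n}$ and $\liminf_n\bar\Delta_{[1,n]}$ are then finite for every integer $\bar\beta$. The arguments for uniqueness and mixing used no other property of the realization, and part $(i)$ of Corollary \ref{coro:pair} does not involve $\beta$.

Below, suprema over $\beta$ are taken over $(0,\bar\beta]$, and $p(m)=1+\log m$. The constants $C$ depend only on $\bar\beta$, $c$, $\alpha$, $\kappa$ and an upper bound for $\sup_i\E\|h_i\|$. We first replace Lemma \ref{lem:free} by a version that is uniform in the temperature.

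\begin{lemma}\label{lem:uniform}
Consider at most three disjoint intervals of length at most $R\in\N$, and let $\rho^\beta$ be the tensor product of their Gibbs states. Let $\X$ be a family of pairs, each of which joins two different intervals. Put $W=\sum_{X\in\X}\Phi(X)$ and $v=\sum_{X\in\X}\sigma(\diam X)^2$. Then, for every real $\lambda$,
\[
\E\sup_\beta F_{\rho^\beta}(\lambda W)\leq Cp(R)+\tfrac52\lambda^2v .
\]
\end{lemma}

\begin{proof}
Fix $\beta$ and add the terms $B=\lambda\Phi(X)$ one at a time. By \eqref{eq:taylor}, the increment $y=F_{\rho^\beta}(K+B)-F_{\rho^\beta}(K)$ satisfies
\[
e^y\leq1+y+\tfrac12y^2e^{|y|}\leq1+\langle B\rangle_K+\|B\|^2e^{\|B\|}.
\]
Write $\|B\|=t\zeta$, where $t=|\lambda|\sigma(\diam X)$ and $\zeta=\|\Phi(X)\|/\sigma(\diam X)$. Since $t\zeta\leq(t^2+\zeta^2)/2$ and $\zeta^2\leq e^{\zeta^2/2}$, the last term is at most $t^2e^{t^2/2}e^{\zeta^2}$. By independence and \eqref{eq:subgauss}, the conditional mean of $e^y$ given all the other terms of the interaction is at most $1+2t^2e^{t^2/2}\leq e^{5t^2/2}$. Therefore
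\[
\E\exp F_{\rho^\beta}(\lambda W)\leq e^{5\lambda^2v/2}.
\]
By Jensen's inequality, the maximum of $F_{\rho^\beta}(\lambda W)$ over the points $\beta=j\bar\beta/R$, $1\leq j\leq R$, has mean at most $\log R+\frac52\lambda^2v$.

Let $H$ be the sum of the Hamiltonians of the intervals. The function
\[
\beta\mapsto F_{\rho^\beta}(\lambda W)=\log\Tr e^{-\beta H+\lambda W}-\log\Tr e^{-\beta H}
\]
is Lipschitz with constant $2\|H\|$, and $\E\|H\|\leq CR$. So passing from the grid to all $\beta$ adds at most $C$ to the mean.
\end{proof}

In the setting of Lemma \ref{lem:uniform}, suppose that a random variable $T$ bounds the relative entropy of $\varphi$ with respect to $\rho^\beta$, on the union of the intervals, for all $\beta$ and all $\varphi$ in the corresponding class $\C_I$. Arguing as in \eqref{eq:pathwise} and optimizing over $\lambda$, we get
\begin{equation}\label{eq:piece}
\E\sup_\beta\sup_{\varphi,\varphi'\in\C_I}\big[\varphi(W)-\varphi'(W)\big]\leq C\sqrt{v\,\big(\E T+p(R)\big)} .
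\end{equation}

\smallskip\noindent\emph{A logarithmic bound.}
Let $\bar e(m)=\sup_{|I|=m}\E\bar\Delta_I$, which still satisfies \eqref{eq:apriori}. Apply \eqref{eq:piece} to the families $\X_k$, with $R=2^km$ and $T=\bar\beta(\bar\Delta_{J_k^-}+\bar\Delta_I+\bar\Delta_{J_k^+})$. For $k=0$ we have $v\leq C$. For $k\geq1$,
\begin{equation}\label{eq:vpower}
v\leq Cm(2^km)^{1-2\alpha}\leq C2^{-k(2\alpha-1)} .
\end{equation}
Since $p(2^km)\leq2^kp(m)$ and $\alpha>1$, we obtain
\[
\bar e(m)\leq Cp(m)+C\sum_{k\geq0}2^{-k(\alpha-1/2)}\sqrt{\max\{\bar e(m),\bar e(2^km)\}} .
\]
Lemma \ref{lem:boot} with $a=1$ now gives
\begin{equation}\label{eq:log}
\E\bar\Delta_J\leq Cp(|J|)\quad\text{for every interval }J.
\end{equation}

We can also apply this bound to the interaction obtained by setting to zero all terms not contained in a given interval $I$. That interaction satisfies the same hypotheses with the same constants, and $\rho_I$, extended by the tracial state, is a $\beta$-KMS state for it. By \eqref{eq:entropy},
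\begin{equation}\label{eq:logfinite}
\E\sup_\beta S\big((\rho_I)_J\big\|\rho_J\big)\leq Cp(|J|)\quad\text{for all intervals }J\subset I.
\end{equation}

\smallskip\noindent\emph{Removing the logarithm.}
Fix $I$ with $|I|=m$. By \eqref{eq:piece}, the first inequality in \eqref{eq:vpower}, and \eqref{eq:log}, the families $\X_k$ with $k\geq1$ contribute to $\E\bar\Delta_I$ at most
\[
C\sum_{k\geq1}(2^km)^{1-\alpha}\sqrt{p(2^km)}\leq C .
\]

It remains to treat $\X_0$. Split its pairs according to the end of $I$ that they cross, and according to the integer $l\geq0$ such that $2^{l-1}<\diam X\leq2^l$. For one such class, let $J$ consist of the $\min\{2^l,m\}$ sites of $I$ nearest to that end, and let $J'$ consist of the $2^l$ sites just beyond it. Every pair of the class joins $J$ to $J'$, and $v\leq C2^{2l(1-\alpha)}$.

Using \eqref{eq:chain} and \eqref{eq:entropy} for each of the three kinds of states in $\C_I$, we find that
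\[
S(\varphi_{J\cup J'}\|\rho_J\otimes\rho_{J'})\leq T:=\bar\beta(\bar\Delta_J+\bar\Delta_{J'})+\sup_\beta S\big((\rho_I)_J\big\|\rho_J\big)
\]
for all $\beta$ and all $\varphi\in\C_I$. By \eqref{eq:log} and \eqref{eq:logfinite}, $\E T\leq C(l+1)$. Hence, by \eqref{eq:piece} with $R=2^l$, the class contributes at most $C2^{l(1-\alpha)}\sqrt{l+1}$. This is summable in $l$. Finally, $\Psi$ contributes at most $4b$, and \eqref{eq:keybar} follows.
\qed

\section{Proof of Theorem \ref{theo:sharp}}

We construct centered terms that become ferromagnetic after an auxiliary spin is summed out. The phase transition will come from the following result on long-range percolation.

\begin{theo*}[\citealp{NS}]
Let each pair $\{i,j\}\subset\Z$ be open independently with probability $\pi_{|i-j|}$. If $(\pi_r)_{r\geq2}$ is fixed with $\liminf_rr^2\pi_r>1$, and $\pi_1<1$ is close enough to $1$, then almost surely there is an infinite open cluster.
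\end{theo*}

Take $\pi_r=2/r^2$ for $r\geq2$, fix such a $\pi_1$, and choose $\theta>0$ with $\tanh\theta\geq\max\{2/3,\pi_1\}$. Let $G$ be the random graph on $\Z$ in which each pair at distance $r$ is an edge independently with probability $p_r$, where $p_1=1$ and $p_r=3/r^2$ for $r\geq2$. Let $N_i$ be the set of neighbors of $i$ that lie to its right, and put $X_i=\{i\}\cup N_i$. These sets are almost surely finite, and each site belongs to finitely many of them.

Take $q=4$, with two commuting spins $s_i,z_i\in\{-1,1\}$ at each site. Let $(\epsilon_i)$ be independent fair signs, independent of $G$. Define
\[
\Phi(X_i)=\epsilon_i\,z_i\,\operatorname{arccosh}\exp\Big(\theta\sum_{j\in N_i}(1+s_is_j)\Big),
\]
and put $\Phi(X)=0$ for all other sets $X$.

\subsection*{The hypotheses}

Fix $X$ and let $i=\min X$. Reversing $\epsilon_i$ on the event $\{X_i=X\}$ preserves the probability, changes the sign of $\Phi(X)$, and leaves all the other terms unchanged. This proves \eqref{eq:centered}.

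We have $\|\Phi(X_i)\|\leq C|N_i|$. Moreover, the mean of $|N_i|^2$ is bounded by a constant, even after conditioning on the presence of one or two given edges. If $0\in X_i$ and $\diam X_i\geq r$, then one of the following occurs: $i=0$ and $0$ has an edge of length at least $r$ to its right; $i\leq-r$ and $\{i,0\}$ is an edge; or $-r<i<0$, $\{i,0\}$ is an edge, and $i$ has another edge, of length at least $r$, to its right. Therefore
\[
\E\sum_{i:\ 0\in X_i,\ \diam X_i\geq r}|N_i|^2\leq C\Big(2+\sum_{t\geq1}p_t\Big)\sum_{t\geq r}p_t\leq\frac{C'}{r}.
\]
By stationarity, $w(r)\leq C/r$. Since $|N_i|\leq|N_i|^2$, the same estimate gives $u<\infty$ and \eqref{eq:moment} for every $\varepsilon<1$.

\subsection*{The phase transition}

Let $K_n^\pm$ be the sum of the terms $\Phi(X_i)$ with $X_i\cap\Lambda_n\neq\emptyset$, in which every $s_j$ with $j\notin\Lambda_n$ is replaced by $\pm1$. All these terms commute. Hence, for a finitely supported $A$ and all large $n$, the observable $e^{\mathrm{i}tK_n^\pm}Ae^{-\mathrm{i}tK_n^\pm}$ depends neither on $n$ nor on the sign. This defines a dynamics of $\Phi$. By (b), limit points $\omega^\pm$ of the Gibbs states of $K_n^\pm$ at $\beta=1$ are KMS states of this dynamics.

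The spin $z_i$ occurs only in $\Phi(X_i)$, and
\[
\sum_{z_i=\pm1}e^{-\Phi(X_i)}=2\exp\Big(\theta\sum_{j\in N_i}(1+s_is_j)\Big).
\]
So, in the Gibbs state of $K_n^\pm$, the spins $(s_i)_{i\in\Lambda_n}$ form the ferromagnetic Ising model on $G$ with coupling $\theta$ and boundary condition $\pm$.

With the plus boundary condition, the mean of $s_x$ is the probability that $x$ is connected to $\Lambda_n^c$ in the wired random-cluster measure. This measure dominates Bernoulli percolation on $G$ with parameter $\tanh\theta$ \citep[Chapters 1 and 3]{Grimmett}. After averaging over $G$, that percolation has independent edges with probabilities $p_r\tanh\theta\geq\pi_r$, and so it has an infinite cluster almost surely.

Thus, for almost every $G$, some site $x$ lies in an infinite cluster with positive conditional probability. For this site, $\omega^+(s_x)>0$ and, by symmetry, $\omega^-(s_x)<0$. The two KMS states are distinct.
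\qed

\begin{thebibliography}{99}
\small

\bibitem[Alicki and Fannes(2004)]{AF}
R. Alicki and M. Fannes. Continuity of quantum conditional information. \emph{J. Phys. A} 37, L55--L57, 2004.

\bibitem[Araki(1975)]{Araki75}
H. Araki. On uniqueness of KMS states of one-dimensional quantum lattice systems. \emph{Comm. Math. Phys.} 44, 1--7, 1975.

\bibitem[Araki(1977)]{Araki77}
H. Araki. Relative entropy for states of von Neumann algebras II. \emph{Publ. Res. Inst. Math. Sci.} 13, 173--192, 1977.

\bibitem[Araki and Sewell(1977)]{AS}
H. Araki and G. L. Sewell. KMS conditions and local thermodynamical stability of quantum lattice systems. \emph{Comm. Math. Phys.} 52, 103--109, 1977.

\bibitem[Bratteli and Robinson(1987)]{BR1}
O. Bratteli and D. W. Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed. Springer, 1987.

\bibitem[Bratteli and Robinson(1997)]{BR2}
O. Bratteli and D. W. Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. Springer, 1997.

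\bibitem[Campanino et~al.(1987)]{COE}
M. Campanino, E. Olivieri and A. C. D. van Enter. One dimensional spin glasses with potential decay $1/r^{1+\varepsilon}$. Absence of phase transitions and cluster properties. \emph{Comm. Math. Phys.} 108, 241--255, 1987.

\bibitem[Capel et~al.(2026)]{CAP}
\'A. Capel, \'A. M. Alhambra and D. P\'erez-Garc\'ia. The tails matter: thermal phase transitions in quantum spin chains with fast-decaying interactions. arXiv:2612.37553, 2026.

\bibitem[Cassandro et~al.(1982)]{COT}
M. Cassandro, E. Olivieri and B. Tirozzi. Infinite differentiability for one-dimensional spin system with long range random interaction. \emph{Comm. Math. Phys.} 87, 229--252, 1982.

\bibitem[Chen and Lucas(2021)]{CL}
C.-F. Chen and A. Lucas. Operator growth bounds from graph theory. \emph{Comm. Math. Phys.} 385, 1273--1323, 2021.

\bibitem[Derezi\'nski et~al.(2003)]{DJP}
J. Derezi\'nski, V. Jak\v{s}i\'c and C.-A. Pillet. Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states. \emph{Rev. Math. Phys.} 15, 447--489, 2003.

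\bibitem[Dyson(1969)]{Dyson}
F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12, 91--107, 1969.

\bibitem[Endo et~al.(2019)]{EEL}
E. O. Endo, A. C. D. van Enter and A. Le Ny. The roles of random boundary conditions in spin systems. arXiv:1911.10490, 2019.

\bibitem[van Enter and van Hemmen(1983)]{EH83}
A. C. D. van Enter and J. L. van Hemmen. The thermodynamic limit for long-range random systems. \emph{J. Stat. Phys.} 32, 141--152, 1983.

\bibitem[van Enter and van Hemmen(1985)]{EH85}
A. C. D. van Enter and J. L. van Hemmen. Absence of phase transitions in certain one-dimensional long-range random systems. \emph{J. Stat. Phys.} 39, 1--13, 1985.

\bibitem[Grimmett(2006)]{Grimmett}
G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[Johansson and \"Oberg(2003)]{JO}
A. Johansson and A. \"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10, 587--601, 2003.

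\bibitem[Khanin(1980)]{Khanin}
K. M. Khanin. Absence of phase transitions in one-dimensional long-range spin systems with random Hamiltonian. \emph{Teoret. Mat. Fiz.} 43, 253--260, 1980.

\bibitem[Khanin and Sinai(1979)]{KS}
K. M. Khanin and Ya. G. Sinai. Existence of free energy for models with long-range random Hamiltonians. \emph{J. Stat. Phys.} 20, 573--584, 1979.

\bibitem[Kimura and Kuwahara(2025)]{KK}
Y. Kimura and T. Kuwahara. Clustering theorem in 1D long-range interacting systems at arbitrary temperatures. \emph{Comm. Math. Phys.} 406, 65, 2025.

\bibitem[Kishimoto(1976)]{Kishimoto}
A. Kishimoto. On uniqueness of KMS states of one-dimensional quantum lattice systems. \emph{Comm. Math. Phys.} 47, 167--170, 1976.

\bibitem[Kotliar et~al.(1983)]{KAS}
G. Kotliar, P. W. Anderson and D. L. Stein. One-dimensional spin-glass model with long-range random interactions. \emph{Phys. Rev. B} 27, 602--605, 1983.

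\bibitem[Newman and Schulman(1986)]{NS}
C. M. Newman and L. S. Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\leq2$. \emph{Comm. Math. Phys.} 104, 547--571, 1986.

\bibitem[Ohya and Petz(1993)]{OP}
M. Ohya and D. Petz. \emph{Quantum Entropy and Its Use}. Springer, 1993.

\bibitem[Read(2021)]{Read}
N. Read. Complexity as information in spin-glass Gibbs states and metastates: upper bounds at nonzero temperature and long-range models. arXiv:2108.11849, 2021.

\bibitem[Scandi and Alhambra(2026)]{SA}
M. Scandi and \'A. M. Alhambra. Statistical mechanics of one-dimensional long range quantum systems: complex time evolution and transfer operators. arXiv:2612.13803, 2026.

\bibitem[Viet and Kawamura(2010)]{VK}
D. X. Viet and H. Kawamura. Monte Carlo studies of the ordering of the one-dimensional Heisenberg spin glass with long-range power-law interactions. arXiv:1008.2498, 2010.

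\bibitem[Wolf et~al.(2008)]{WVHC}
M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac. Area laws in quantum systems: mutual information and correlations. \emph{Phys. Rev. Lett.} 100, 070502, 2008.

\end{thebibliography}

\end{document}
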